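\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ram}{ram}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title{Totally real fields with symmetric Galois group and three ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$, we construct totally real Galois extensions of $\QQ$ with group $S_n$ in which at most three primes ramify. Boston and Markin conjecture that one prime is enough. The previous bound was four places, and the fields attaining it are far from totally real. More generally, we realize any product of $k$ symmetric groups by a totally real field with at most $k+2$ ramified primes. We also show that $S_n$-fields of every degree and signature occur with an absolutely bounded number of ramified primes.
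\end{abstract}

\maketitle

\section{Introduction}

Fix a nontrivial finite group $G$. The minimal ramification problem asks for the least number $\ram(G)$ of places of $\QQ$, the infinite one included, that ramify in a Galois extension with group $G$. Boston and Markin \cite{BM} conjectured that
\[
\ram(G)=\max\{1,d(G^{\mathrm{ab}})\},
\]
where $d$ denotes the minimal number of generators. The right hand side is a lower bound by class field theory and Minkowski's theorem. Since some finite prime always ramifies, the conjecture predicts that the symmetric group $S_n$ is the Galois group of a \emph{totally real} field ramified at a single prime. Plans \cite{Plans} deduced this from Schinzel's Hypothesis~H.

The best unconditional bounds are due to Bary-Soroker and Schlank \cite{BS}, who proved that $\ram(S_n)\le 4$ and $\ram(S_n^k)\le k+4$. They specialize a cover of $\PP^1$ with three branch points. Such a cover has no totally real fibers unless its group is cyclic or dihedral, cf.~\cite[\S8.4]{Serre}. There are constructions of $S_n$-fields with any signature, even with squarefree discriminant \cite{Kedlaya}, but they do not bound the number of ramified primes independently of $n$. As far as we know, it was open whether such a bound exists for totally real fields.

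We prove that it does, and that a bound exists for all signatures at once. In the totally real case three primes suffice. In particular, $\ram(S_n)\le 3$. We do not reach the conjectured value $1$.

\subsection{The fields}\label{SS:fields}

Fix integers $n\ge 3$ and $w\ge 2$. Take a prime $p$ and a positive integer $z$ for which $q:=4p-z^2$ is prime. The field $K:=\QQ(\sqrt{-q})\subseteq \CC$ contains the algebraic integer $\pi:=(z+\sqrt{-q})/2$ of norm $p$. Define
\begin{equation}\label{E:main}
h(x):=\bar\pi\,x^{n-1}(wx-1)+\pi\,(w-x)\in \OO_K[x].
\end{equation}
Let $M\subseteq\CC$ be the splitting field of $h$ over $K$, and set $L:=M\cap\RR$. Our totally real fields are the fields $L$ and their composita, for suitable $p$, $z$ and $w$.

\begin{thm}\label{T:main}
\hfill
\begin{enumerate}
\item For every $n\ge 3$, there are infinitely many totally real number fields of degree $n$ whose Galois closure has group $S_n$ and whose discriminant is $p^{n-2}q^{\lfloor n/2\rfloor}r$ with $p$, $q$ and $r$ prime.
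\item For any integers $n_1,\dots,n_k\ge 2$, there are infinitely many totally real and tamely ramified Galois extensions of $\QQ$ with group $S_{n_1}\times\cdots\times S_{n_k}$ in which at most $k+2$ primes ramify.
\end{enumerate}
\end{thm}

The degrees in (ii) need not be equal. At least $k$ primes must ramify, so the bound is always within $2$ of the truth.

\begin{thm}\label{T:signature}
There is an absolute constant $c$ with the following property. For every $n\ge 2$ and every signature in degree $n$, there is a number field with that degree and signature whose Galois closure has group $S_n$ and is ramified at no more than $c$ primes.
\end{thm}

\subsection{Overview}

The roots of $h$ lie on the unit circle. This is a classical property of polynomials built from a polynomial and its reciprocal, familiar from Salem's construction of Salem numbers. It implies that $L$ is totally real and that $\Gal(L/\QQ)\cong\Gal(M/K)$.

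In \S\ref{S:good}, we show that the discriminant of $h$ is $\pm p^{n-2}(Cp-Az^2)$, where the integers $A$ and $C$ depend only on $n$ and $w$. The factor $r:=Cp-Az^2$ is linear in $p$ and $z^2$, however large $n$ is. Suppose that it is prime. We compute the inertia groups at $p$, $q$ and $r$ in \S\ref{S:bad}, and find a transposition at $r$. In \S\ref{S:irreducible}, we use the inertia at $p$ to prove that the Galois group is transitive and primitive. It is therefore $S_n$.

It remains to make $p$, $4p-z^2$ and $Cp-Az^2$ prime simultaneously. This is a polynomial pattern of the kind studied by Tao and Ziegler \cite{TZ}, except that the coefficients of $p$ are unequal. We deduce what we need in \S\ref{S:primes} from results of Matthiesen--Ter\"av\"ainen--Wang \cite{MTW} and Leng \cite{Leng}. Theorem~\ref{T:main} is proved in \S\ref{S:proof}. For Theorem~\ref{T:signature}, we move some of the roots off the circle and apply Brun's sieve, see \S\ref{S:signature}.

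\begin{remark}
Bounding ramification through simultaneous prime values of the factors of a discriminant is the strategy of \cite{BS}, where linear patterns of primes are used. Polynomial progressions of primes have also appeared in inverse Galois theory, in work of Kim and K\"onig \cite{KK}.
\end{remark}

\section{Background and a criterion}

\subsection{Discriminants}

Consider a binary form $H=\sum_{j=0}^n c_jX^jY^{n-j}$. Its discriminant is an integral polynomial in the $c_j$ that vanishes exactly when $H$ fails to have $n$ distinct zeros on $\PP^1$. It is homogeneous of degree $2n-2$, and has weight $n(n-1)$ when $c_j$ is given weight $j$. A linear substitution of determinant $\delta$ multiplies it by $\delta^{n(n-1)}$. We will use the trinomial formula
\begin{equation}\label{E:trinomial}
\disc(c_nx^n+c_{n-1}x^{n-1}+c_0)=\pm c_0^{n-2}\big(n^nc_n^{n-1}c_0\pm(n-1)^{n-1}c_{n-1}^n\big).
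\end{equation}

\begin{lemma}\label{L:local}
Let $H$ be a binary form of degree $n$ over the ring of integers of a finite extension of $\QQ_\ell$.
\begin{enumerate}
\item If $\disc H$ is a unit, then the splitting field of $H$ is unramified.
\item If $c_n$ is a unit and $\disc H$ has valuation $1$, then the inertia group acts on the roots through a group generated by a transposition.
\end{enumerate}
\end{lemma}
\begin{proof}
We work over the maximal unramified extension. In case (i), the reduction of $H$ has $n$ distinct zeros on $\PP^1$, and each one lifts by Hensel's lemma.

In case (ii), factor $H(x,1)/c_n$ into monic irreducible polynomials of degrees $e_1,\dots,e_m$. Each factor defines a totally ramified extension, so its discriminant has valuation at least $e_j-1$. Therefore, $\sum_j(e_j-1)\le 1$. The $e_j$ are not all $1$, since $\disc H$ is not a square. So one factor is quadratic and the rest are linear.
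\end{proof}

We will also use Jordan's theorem that a primitive subgroup of $S_n$ containing a transposition equals $S_n$.

\subsection{The criterion}

Keep the notation of \S\ref{SS:fields}. Let $A$ and $C$ be the integers attached to $n$ and $w$ by Lemma~\ref{L:disc} below. The next proposition is proved in \S\S\ref{S:good}--\ref{S:irreducible}.

\begin{prop}\label{P:criterion}
Suppose that
\[
p,\qquad q=4p-z^2\qquad\text{and}\qquad r=Cp-Az^2
\]
are distinct primes larger than $n$ and $w$, and that $q>4w^2$. Then $L$ is a totally real Galois extension of $\QQ$ with group $S_n$, and it is unramified away from $\{p,q,r\}$. The inertia groups at $p$, $q$ and $r$ are generated, respectively, by an $(n-1)$-cycle, a product of $\lfloor n/2\rfloor$ disjoint transpositions, and a transposition.
\end{prop}

\begin{remark}
We have $r=375p-8z^2$ when $(n,w)=(3,2)$, and $r=643125p-2048z^2$ when $(n,w)=(5,2)$. In the first case, $p=5$ and $z=1$ give a totally real cubic field of discriminant $5\cdot19\cdot1867$.
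\end{remark}

\section{Good primes and the infinite place}\label{S:good}

\subsection{A pencil of forms}

Fix $n\ge3$ and $w\ge2$, and define
\[
H_{\alpha,\beta}(X,Y):=\alpha X^{n-1}(wX-Y)+\beta Y^{n-1}(wY-X).
\]
The polynomial (\ref{E:main}) is $H_{\bar\pi,\pi}(x,1)$.

\begin{lemma}\label{L:circle}
If $\alpha,\beta\in\CC^\times$ satisfy $|\alpha|=|\beta|$, then $H_{\alpha,\beta}(x,1)$ has $n$ distinct roots, all of absolute value $1$.
\end{lemma}
\begin{proof}
The roots are the solutions of
\[
x^{n-1}\,\frac{wx-1}{w-x}=-\beta/\alpha .
\]
The left hand side maps the unit circle to itself. It has $n$ zeros and no poles in the unit disc, so its winding number is $n$. It therefore takes every value of modulus $1$ at $n$ or more points of the circle.
\end{proof}

\begin{lemma}\label{L:disc}
There are integers $A$ and $C$, with $C>0$, such that
\[
\disc H_{\alpha,\beta}=\pm(\alpha\beta)^{n-2}\big(C\alpha\beta-A(\alpha+\beta)^2\big)
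\]
in $\ZZ[\alpha,\beta]$. We have $|A|=(n-1)^{n-1}w^{n-2}$ and $C\neq 4A$. For fixed $n$, the ratio $A/C$ tends to $0$ as $w\to\infty$.
\end{lemma}
\begin{proof}
The nonzero coefficients of $H_{\alpha,\beta}$ are $c_n=w\alpha$, $c_{n-1}=-\alpha$, $c_1=-\beta$ and $c_0=w\beta$. A monomial $c_n^{i}c_{n-1}^{j}c_1^{l}c_0^{m}$ in the discriminant satisfies
\[
i+j+l+m=2n-2\qquad\text{and}\qquad ni+(n-1)j+l=n(n-1).
\]
The second equation gives $i+j\le n$, so $l+m\ge n-2$ and $\beta^{n-2}$ divides the discriminant. Interchanging $X$ and $Y$ shows that the discriminant is symmetric in $\alpha$ and $\beta$. It is thus $(\alpha\beta)^{n-2}$ times a symmetric integral quadratic form, which we can write as $\pm(C\alpha\beta-A(\alpha+\beta)^2)$ with $C\geq 0$.

The equality $i+j=n$ holds only for the monomial $c_{n-1}^nc_0^{n-2}$. Its coefficient is $\pm(n-1)^{n-1}$ by (\ref{E:trinomial}), and this gives $|A|$. Applying Lemma~\ref{L:circle} with $(\alpha,\beta)=(1,-1)$ and $(1,1)$ shows that $C\ne0$ and $C\ne4A$.

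Finally, $H_{1,-1}=w(X^n-Y^n)-X^{n-1}Y+XY^{n-1}$. So $C=|\disc H_{1,-1}|$ is asymptotic to $n^nw^{2n-2}$, and $A/C\to0$.
\end{proof}

The next lemma will be used to rule out congruence obstructions.

\begin{lemma}\label{L:mod ell}
Let $\ell$ be a prime. Suppose either that $\ell\mid w$ and $\ell\nmid n-2$, or that $\ell\mid w-1$ and $\ell\nmid n-1$. Then $Cx-A\neq0$ for every $x\in\FF_\ell$ with $x(4x-1)\ne0$.
\end{lemma}
\begin{proof}
Choose $\alpha,\beta\in\overline\FF_\ell$ with $\alpha+\beta=1$ and $\alpha\beta=x$. They are nonzero and distinct. In the two cases, $H_{\alpha,\beta}$ equals
\[
-XY(\alpha X^{n-2}+\beta Y^{n-2})\qquad\text{and}\qquad (X-Y)(\alpha X^{n-1}-\beta Y^{n-1}),
\]
respectively. In each case the form has $n$ distinct zeros on $\PP^1$. So its discriminant $\pm x^{n-2}(Cx-A)$ is nonzero.
\end{proof}

\subsection{The real subfield}

From here to the end of \S\ref{S:irreducible}, we assume the hypotheses of Proposition~\ref{P:criterion}. The integer $z$ is odd since $q$ is prime. So $q\equiv3\pmod4$ and $K$ has discriminant $-q$. By Lemma~\ref{L:disc},
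\begin{equation}\label{E:disc h}
\disc h=\pm p^{n-2}r .
\end{equation}
Set $\Gamma:=\Gal(M/K)$. We view it as a subgroup of $S_n$ through its action on the roots of $h$.

\begin{lemma}\label{L:real}
The extension $M/\QQ$ is Galois with group $\Gamma\times\langle\iota\rangle$, where $\iota$ is complex conjugation. The field $L$ is totally real and Galois over $\QQ$ with group $\Gamma$. No prime outside $\{p,q,r\}$ ramifies in $M$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:circle}, the roots of $\bar h$ are the inverses of the roots of $h$. So $M$ is generated by $K$ and the roots of $h\bar h\in\QQ[x]$, and it is Galois over $\QQ$. For any such root $x$ and any $\sigma\in\Gal(M/\QQ)$, both $x$ and $\sigma(x)$ lie on the unit circle. Hence
\[
\iota\sigma(x)=\sigma(x)^{-1}=\sigma\iota(x).
\]
Since $\iota$ and $\sigma$ also commute on $K$, the element $\iota$ is central. It acts nontrivially on $K$, and this gives the direct product. The fixed field $L$ of $\iota$ is thus a Galois extension of $\QQ$ with group $\Gamma$. It lies in $\RR$, so it is totally real.

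By (\ref{E:disc h}) and Lemma~\ref{L:local}(i), the extension $M/K$ is unramified away from $p$ and $r$. The only prime that ramifies in $K$ is $q$.
\end{proof}

\section{Inertia at bad primes}\label{S:bad}

We identify $\Gal(L/\QQ)$ with $\Gamma\subseteq S_n$. For a prime $\ell$, let $I_\ell\subseteq\Gamma$ be an inertia group of $L/\QQ$ at $\ell$. When $\ell\ne q$, it is also an inertia group of $M/K$. The primes $p$, $q$ and $r$ exceed $n$, so their inertia groups are tame and hence cyclic.

\begin{lemma}\label{L:p}
The group $I_p$ is generated by an $(n-1)$-cycle. At a prime of $M$ above $\pi$, exactly one root of $h$ is a unit. The others have valuation $1/(n-1)$, where $\pi$ is given valuation $1$.
\end{lemma}
\begin{proof}
The prime $p=\pi\bar\pi$ is unramified in $K$. So $\pi$ is a uniformizer at the prime $(\pi)$, while $\bar\pi$ and $w$ are units there. The Newton polygon of
\[
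h=\bar\pi w\,x^n-\bar\pi\, x^{n-1}-\pi\, x+\pi w
\]
has vertices $(0,1)$, $(n-1,0)$ and $(n,0)$. This gives the valuations. It also shows that over $\QQ_p^{\mathrm{un}}$, the polynomial $h$ is the product of a linear factor and an irreducible factor of degree $n-1$. So the cyclic group $I_p$ has orbits of sizes $1$ and $n-1$.
\end{proof}

\begin{lemma}\label{L:r}
The group $I_r$ is generated by a transposition.
\end{lemma}
\begin{proof}
At a prime of $K$ above $r$, the leading coefficient $\bar\pi w$ is a unit, and $\disc h$ has valuation $1$ by (\ref{E:disc h}). Now apply Lemma~\ref{L:local}(ii).
\end{proof}

\begin{lemma}\label{L:q}
The group $I_q$ is generated by a product of $\lfloor n/2\rfloor$ disjoint transpositions.
\end{lemma}
\begin{proof}
Fix a prime $\mathfrak Q$ of $M$ above $q$. It is unramified over $K$, so its inertia group over $\QQ$ has order $2$. Write the generator as $\iota\tau$ with $\tau\in\Gamma$. Then $\tau^2=1$, and we may take $I_q=\langle\tau\rangle$.

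The roots of $h$ are units at $\mathfrak Q$ and are distinct modulo $\mathfrak Q$. Each root $x$ satisfies $\tau(x)^{-1}=\iota\tau(x)\equiv x\pmod{\mathfrak Q}$. Therefore, $\tau$ fixes $x$ if and only if $x\equiv\pm1\pmod{\mathfrak Q}$. We have
\[
h(1)=(w-1)z\qquad\text{and}\qquad h(-1)=\begin{cases}(w+1)z&\text{if $n$ is even,}\\ (w+1)\sqrt{-q}&\text{if $n$ is odd.}\end{cases}
\]
The prime $q$ does not divide $z$ since $q\nmid 4p$, and it exceeds $w+1$. So $\tau$ has no fixed root when $n$ is even and exactly one when $n$ is odd.
\end{proof}

\section{Irreducibility and primitivity}\label{S:irreducible}

\begin{lemma}\label{L:irreducible}
The polynomial $h$ is irreducible over $K$.
\end{lemma}
\begin{proof}
Suppose not. Since $\Gamma$ contains an $(n-1)$-cycle, $h$ then has a root $x\in K$. The valuation of $x$ at $\pi$ is an integer and $n\geq 3$, so $x$ is a unit at $\pi$ by Lemma~\ref{L:p}. It is also a unit at $\bar\pi$, because $\bar x=x^{-1}$. At every other prime $wx$ is integral, since $h$ has leading coefficient $\bar\pi w$.

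Therefore, $wx$ is an element of $\OO_K$ of norm $w^2<q/4$. Every element of $\OO_K$ outside $\ZZ$ has norm at least $q/4$, so $wx\in\ZZ$ and $x=\pm1$. However, the formulas in the proof of Lemma~\ref{L:q} show that $h(\pm1)\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:criterion}]
The group $\Gamma$ is transitive by Lemma~\ref{L:irreducible} and contains an $(n-1)$-cycle by Lemma~\ref{L:p}. It is thus doubly transitive, and in particular primitive. It contains a transposition by Lemma~\ref{L:r}, so $\Gamma=S_n$. The remaining assertions are Lemmas~\ref{L:real} and \ref{L:p}--\ref{L:q}.
\end{proof}

\section{Prime values}\label{S:primes}

This section supplies the primes required by Proposition~\ref{P:criterion}.

\begin{prop}\label{P:primes}
Fix $\kappa\geq 2$ pairs of integers $(a_1,b_1),\dots,(a_\kappa,b_\kappa)$, with $(a_1,b_1)=(1,0)$ and all $a_j>0$. Suppose that the ratios $b_j/a_j$ are distinct, and that for each prime $\ell$ there is an $x\in\ZZ$ with $\ell\nmid\prod_j(a_jx+b_j)$. Then for any $B$, there are positive integers $x$ and $z$ such that the numbers $a_jx+b_jz^2$ are distinct primes larger than $B$.
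\end{prop}

When all $a_j=1$, this is a case of the main theorem of \cite{TZ}. We follow the method of \cite{MTW}, which needs only a rescaling to handle general $a_j$.

\subsection{Gowers norms}

Let $N$ be a large integer. For a finitely supported function $f\colon\ZZ\to\RR$ and an integer $s\ge2$, define
\[
\|f\|_s:=\Big(N^{-2(s+1)}\sum_{y\in\ZZ}\ \sum_{u\in\ZZ^s}\ \prod_{\epsilon\in\{0,1\}^s}f(y+\epsilon\cdot u)\Big)^{1/2^s}.
\]
For functions on an interval of length comparable to $N^2$, this is the usual Gowers $U^s$-norm up to bounded factors.

We quote two results. The first is a special case of the polynomial generalized von Neumann theorem of Matthiesen, Ter\"av\"ainen and Wang \cite{MTW}, which builds on work of Peluse \cite{Peluse}; see also \cite{KKL}.

\begin{thm}\label{T:GVN}
Fix distinct integers $c_1,\dots,c_\kappa$ and a constant $E\ge1$. There are $s\geq 2$ and $\eta>0$ such that for all functions $g_1,\dots,g_\kappa\colon\ZZ\to[-1,1]$ supported on $[1,EN^2]$, we have
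\[
\Big|\sum_{y\in\ZZ}\ \sum_{z=1}^N\ \prod_{j=1}^\kappa g_j(y+c_jz^2)\Big|\ll N^3\Big(N^{-1}+\min_j\|g_j\|_s\Big)^{\eta}.
\]
\end{thm}

The second is due to Leng \cite{Leng}, and uses the inverse theorem of Leng, Sah and Sawhney \cite{LSS}. Let $\Lambda$ be the von Mangoldt function. For $Q\geq 2$, define $\Lambda_Q(m)$ to be $\prod_{\ell\le Q}(1-1/\ell)^{-1}$ if $m$ has no prime factor $\ell\le Q$, and $0$ otherwise.

\begin{thm}\label{T:Leng}
Fix $E\geq 1$, $s\ge2$ and $J>0$. With $X=EN^2$ and $Q=\exp((\log X)^{1/10})$, we have
\[
\big\|(\Lambda-\Lambda_Q)1_{[1,X]}\big\|_s\ll(\log N)^{-J}.
\]
\end{thm}

\subsection{Proof of Proposition~\ref{P:primes}}

Implied constants may depend on $B$ and on the $a_j$ and $b_j$. Set $a:=\max_j a_j$, $b:=1+\max_j|b_j|$ and $X:=3abN^2$, and take $Q$ as in Theorem~\ref{T:Leng}. For functions $f_j$ supported on $[1,X]$, define
\[
\Sigma(f_1,\dots,f_\kappa):=\sum_{x\in\ZZ}\ \sum_{z=1}^N\ \prod_{j=1}^\kappa f_j(a_jx+b_jz^2).
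\]
Put $\theta:=\Lambda1_{[1,X]}$ and $\nu:=\Lambda_Q1_{[1,X]}$. Both functions are nonnegative and $O(\log N)$.

\begin{lemma}\label{L:main term}
We have $\Sigma(\nu,\dots,\nu)\gg N^3$.
\end{lemma}
\begin{proof}
Let $W$ be the product of the primes that are at most $2\kappa$ or divide some $a_j$. Choose $x_0$ with $\prod_j(a_jx_0+b_j)$ coprime to $W$. We keep only the terms with
\[
z\equiv1\pmod W,\qquad x\equiv x_0\pmod W\qquad\text{and}\qquad bN^2\le x\le2bN^2.
\]
For these, every $a_jx+b_jz^2$ lies in $[1,X]$ and is coprime to $W$.

Fix such a $z$. For a prime $\ell\nmid W$, the product $\prod_j(a_jx+b_jz^2)$ vanishes on at most $\kappa<\ell/2$ residue classes $x$ modulo $\ell$. Since $Q=N^{o(1)}$, the fundamental lemma of sieve theory \cite[Chapter~2]{HR} gives $\gg N^2(\log Q)^{-\kappa}$ values of $x$ for which the product has no prime factor up to $Q$. This bound is uniform in $z$. Each such $x$ contributes $\gg(\log Q)^\kappa$ by Mertens' theorem. The lemma follows by summing over $z$.
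\end{proof}

\begin{lemma}\label{L:error term}
We have $\Sigma(\theta,\dots,\theta)=\Sigma(\nu,\dots,\nu)+o(N^3)$.
\end{lemma}
\begin{proof}
The difference is a sum of $\kappa$ terms $\Sigma(f_1,\dots,f_\kappa)$, where one $f_j$ is $\theta-\nu$ and the others are $\theta$ or $\nu$. Consider one such term.

Put $D:=a_1\cdots a_\kappa$, $d_j:=D/a_j$ and $c_j:=b_jd_j$. The integers $c_j$ are distinct. Define $g_j(y):=f_j(y/d_j)$ if $d_j\mid y$, and $g_j(y):=0$ otherwise. Then
\[
f_j(a_jx+b_jz^2)=g_j(Dx+c_jz^2).
\]
Since $c_1=0$ and $g_1$ is supported on $D\ZZ$, we obtain
\[
\Sigma(f_1,\dots,f_\kappa)=\sum_{y\in\ZZ}\ \sum_{z=1}^N\ \prod_j g_j(y+c_jz^2).
\]
The $g_j$ are supported on $[1,DX]$, and $\|g_j\|_s=\|f_j\|_s$ directly from the definition. After dividing each $g_j$ by a suitable multiple of $\log N$, we can apply Theorem~\ref{T:GVN}. Together with Theorem~\ref{T:Leng}, it bounds our term by $O(N^3(\log N)^{\kappa-\eta J})$. Now take $J>\kappa/\eta$.
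\end{proof}

The two lemmas give $\Sigma(\theta,\dots,\theta)\gg N^3$. For each $z$, only $O(N)$ values of $x$ make some $a_jx+b_jz^2$ a proper prime power in $[1,X]$ or a prime at most $B$. Only $O(1)$ values make two of these numbers equal. All such pairs $(x,z)$ together contribute $O(N^2(\log N)^\kappa)$. So for large $N$ some other pair contributes, and it has the properties in Proposition~\ref{P:primes}. \qed

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

A factor $S_2$ can be added to any realization by adjoining $\sqrt\ell$ for a new prime $\ell\equiv1\pmod4$. We may thus assume that $n_i\ge3$ for all $i$.

For each $i$, we choose an integer $w_i\ge2$ such that for every prime $\ell\le\max\{k+2,n_i\}$,
\[
w_i\equiv\begin{cases}0\pmod\ell&\text{if $\ell\mid n_i-1$,}\\ 1\pmod\ell&\text{otherwise.}\end{cases}
\]
Let $A_i$ and $C_i$ be the integers attached to $(n_i,w_i)$. By Lemma~\ref{L:disc}, the ratio $A_i/C_i$ is neither $0$ nor $1/4$, and it tends to $0$ as $w_i\to\infty$. Choosing the $w_i$ one at a time, we can make these $k$ ratios distinct.

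\begin{lemma}\label{L:admissible}
For every prime $\ell$, there is an $x\in\FF_\ell$ with $x(4x-1)\prod_i(C_ix-A_i)\neq0$.
\end{lemma}
\begin{proof}
First suppose that $\ell\le k+2$. There is an $x\in\FF_\ell$ with $x(4x-1)\ne0$; when $\ell=2$, take $x=1$. By our choice of $w_i$, Lemma~\ref{L:mod ell} applies for every $i$. So this $x$ works.

Now suppose that $\ell>k+2$. It is enough to show that no $C_ix-A_i$ is the zero polynomial modulo $\ell$, since the product then has at most $k+2$ roots. This is clear if $\ell\nmid A_i$. Otherwise, $\ell$ divides $(n_i-1)w_i$ by Lemma~\ref{L:disc}. If $\ell\mid n_i-1$, then $\ell\mid w_i$. If $\ell\nmid n_i-1$, then $\ell\mid w_i$, and our congruences force $\ell>n_i$. In both cases $\ell\mid w_i$ and $\ell\nmid n_i-2$, so Lemma~\ref{L:mod ell} applies again.
\end{proof}

We can now apply Proposition~\ref{P:primes} to the pairs $(1,0)$, $(4,-1)$ and $(C_i,-A_i)$. For any $B$, it gives a positive integer $z$ and distinct primes
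\[
p,\qquad q=4p-z^2,\qquad r_i=C_ip-A_iz^2\quad(1\le i\le k),
\]
all larger than $B$. Take $B$ larger than every $n_i$ and $4w_i^2$. Proposition~\ref{P:criterion} then gives totally real fields $L_i$ with $\Gal(L_i/\QQ)=S_{n_i}$, where $L_i$ is tamely ramified at $p$, $q$ and $r_i$ and unramified elsewhere.

Consider a subfield of $L_i$ fixed by a point stabilizer in $S_{n_i}$. The exponent of a tame prime in its discriminant is $n_i$ minus the number of orbits of inertia. The discriminant is positive, so it equals $p^{n_i-2}q^{\lfloor n_i/2\rfloor}r_i$. Since $B$ is arbitrary, this proves (i).

For (ii), let $G\subseteq\prod_iS_{n_i}$ be the Galois group of the compositum $L_1\cdots L_k$. It surjects onto each factor. An inertia generator at $r_i$ is a transposition in the $i$-th factor and is trivial in the others. Its $G$-conjugates therefore generate the $i$-th factor, and so $G=\prod_iS_{n_i}$. The compositum is totally real, tamely ramified, and unramified away from $\{p,q,r_1,\dots,r_k\}$. Letting $B$ grow gives infinitely many such fields. \qed

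\section{Proof of Theorem~\ref{T:signature}}\label{S:signature}

Write $n=\rho+2b$, where $\rho$ is the required number of real places. The case $n=2$ is trivial, and the case $b=0$ is covered by Theorem~\ref{T:main}. So assume that $n\geq 3$ and $b\ge1$.

\begin{lemma}\label{L:Brun}
There is an absolute constant $c_0$ with the following property. Let $P\in\ZZ[T]$ be primitive of degree at most $6$. Then $P(m)$ has at most $c_0$ distinct prime factors for infinitely many integers $m>0$. Given a polynomial $G_T\in\QQ[T][x]$ of degree $n$ with Galois group $S_n$ over $\QQ(T)$, we may also require that $G_m$ have degree $n$ and Galois group $S_n$.
\end{lemma}
\begin{proof}
The polynomial $P$ has at most $6$ roots modulo each prime. By Brun's sieve \cite[Chapter~2]{HR}, there is an absolute $\delta>0$ such that $P(m)$ has no prime factor between $12$ and $X^\delta$ for $\gg X/(\log X)^6$ positive integers $m\le X$. For large $X$, these values have at most $5+7/\delta$ distinct prime factors. The Galois group of $G_m$ drops for only $O(X^{1/2}\log X)$ positive integers $m\le X$, by the quantitative form of Hilbert's irreducibility theorem \cite[\S3.4]{Serre}.
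\end{proof}

Suppose first that $\rho\le1$. The polynomial $Tx^n+x+1$ has Galois group $S_n$ over $\QQ(T)$, cf.~\cite[\S4.4]{Serre}. For $m\ge1$, the polynomial $mx^n+x+1$ has no real root when $n$ is even and one when $n$ is odd. By (\ref{E:trinomial}), its discriminant is $\pm m^{n-2}(n^nm\pm(n-1)^{n-1})$. Applying Lemma~\ref{L:Brun} with $P=T(n^nT\pm(n-1)^{n-1})$ settles this case.

Now suppose that $\rho\ge2$. Put $a:=n-b-1$, so that $a>b$. For a large integer $\lambda$, define
\[
U(X,Y):=X^a(X-\lambda Y)^b(2X+Y)\qquad\text{and}\qquad f(x):=\frac{U(x,1)}{U(1,x)}.
\]
The rational function $f$ has degree $n$ and maps the unit circle to itself. With $y=x+x^{-1}$, we have
\begin{equation}\label{E:logder}
\frac{xf'(x)}{f(x)}=a-\frac{b(\lambda^2-1)}{\lambda^2+1-\lambda y}+\frac{3}{5+2y}.
\end{equation}

\begin{lemma}\label{L:f}
For all sufficiently large $\lambda$, every point of the unit circle has exactly $\rho$ preimages on the unit circle under $f$, and the monodromy group of $f$ is $S_n$.
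\end{lemma}
\begin{proof}
On the unit circle, (\ref{E:logder}) is the derivative of $\arg f(x)$ with respect to $\arg x$. As $\lambda\to\infty$, it converges uniformly to the positive function $a-b+3/(5+2y)$. So for large $\lambda$, the restriction of $f$ to the circle is a covering. Its degree is the number of zeros minus the number of poles in the disc, which is $a+1-b=\rho$.

We next find a transposition. The critical points of $f$, apart from its zeros and poles, come from the two roots $y$ of (\ref{E:logder}). As $\lambda\to\infty$, one root converges to the solution of $5+2y=-3/(a-b)$, and the corresponding critical values stay bounded. The other root is asymptotic to $(1-b/a)\lambda$. It gives two simple critical points $x_1\sim(1-b/a)\lambda$ and $x_1^{-1}$, with $|f(x_1^{\pm1})|\asymp\lambda^{\pm(a-b)}$. So for large $\lambda$, the only critical point above $f(x_1)$ is $x_1$. The local monodromy there is a transposition.

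It remains to prove primitivity. Suppose that $f=f_1\circ f_2$ with both degrees at least $2$. Since $f$ has a simple zero and a simple pole, so does $f_1$. Hence $f_1$ has at least two distinct zeros and two distinct poles. These four points have at most six preimages under $f_2$. They thus account for ramification of total degree at least $4\deg f_2-6\ge2\deg f_2-2$. By the Riemann--Hurwitz formula, $f_2$ is unramified over all other points. Therefore, $f_2(x_1)$ is a critical point of $f_1$, and its $\deg f_2$ distinct preimages are all critical points of $f$ above $f(x_1)$. This contradicts the previous paragraph.
\end{proof}

Using Lemma~\ref{L:Brun}, fix $\lambda$ as in Lemma~\ref{L:f} such that
\[
D:=6\lambda(\lambda^2-1)(\lambda+2)(2\lambda+1)
\]
has at most $c_0+2$ distinct prime factors. In characteristic $0$, the discriminant of a base point free pencil vanishes at a member with $e$ distinct zeros to order $n-e$. Hence
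\[
\disc\big(\alpha U(X,Y)+\beta U(Y,X)\big)=\gamma\,(\alpha\beta)^{n-3}R(\alpha,\beta),
\]
where $\gamma\in\ZZ$ and $R$ is a primitive symmetric integral form of degree $4$.

Take a prime $\ell\nmid D$. The six zeros and poles $0,\infty,\lambda^{\pm1},-2^{\pm1}$ of $f$ are distinct modulo $\ell$. So the reduction of $f$ has degree $n$, and it is separable because it has a simple zero. The general member of the reduced pencil then has distinct zeros. Therefore, $\ell\nmid\gamma$.

With $i=\sqrt{-1}$, define
\[
G_T(x):=(T-i)\,U(x-i,x+i)+(T+i)\,U(x+i,x-i)\in\ZZ[T][x].
\]
The equation $G_T(x)=0$ is equivalent to
\[
f\Big(\frac{x-i}{x+i}\Big)=-\frac{T+i}{T-i}.
\]
By Lemma~\ref{L:f}, $G_T$ has Galois group $S_n$ over $\CC(T)$, and hence over $\QQ(T)$. For an integer $m>0$, the polynomial $G_m$ has leading coefficient $2mU(1,1)\neq0$, and it has exactly $\rho$ real roots by the same lemma. Its discriminant is
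\[
(2i)^{n(n-1)}\,\gamma\,(m^2+1)^{n-3}R(m-i,m+i).
\]

The polynomial $(T^2+1)R(T-i,T+i)$ lies in $\ZZ[T]$ since $R$ is symmetric. It is nonzero modulo every odd prime, since $R$ is primitive and $(T-i)/(T+i)$ is nonconstant in odd characteristic. Apply Lemma~\ref{L:Brun} to its primitive part and to $G_T$. We obtain an $m$ for which $G_m$ has Galois group $S_n$ and $\disc G_m$ has at most $2c_0+2$ distinct prime factors. A root of $G_m$ generates the required field. \qed

\end{document}
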